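\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref,typearea}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defini}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fH}{\mathfrak H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bo}{\mathbf o}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
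\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title[A hyperbolic analytic subspace theorem]{A hyperbolic analytic subspace theorem and quadratic relations between CM periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x$ and $z$ be algebraic points of a Shimura variety of abelian type. We determine all the algebraic relations over $\oQ$ between the coordinates of the Harish-Chandra logarithm of $z$ at $x$. When $x$ is special, the linear case is the main assertion of the hyperbolic analytic subspace conjecture of Gao, Ullmo and Yafaev. When $x$ is Hodge generic, it is the exact analogue of W\"ustholz's theorem. We also prove, for every CM abelian variety, the conjecture of Gao and Ullmo that quadratic relations between holomorphic periods are detected by Shimura subvarieties. The transcendence input is the recently announced period theorem for abelian varieties.
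\end{abstract}

\tableofcontents

\section{Introduction}
We write $\oQ\subseteq\CC$ for the field of algebraic numbers, and $a\simeq b$ if $a/b\in\oQ^\times$.

\subsection{Background}
W\"ustholz's analytic subgroup theorem \cite{Wus} says that the $\oQ$-linear relations between the coordinates of a logarithm of an algebraic point on a commutative algebraic group come from algebraic subgroups. Shimura varieties also have logarithms, given by the Harish-Chandra realization. Gao, Ullmo and Yafaev \cite[Conj.~1.8]{GUY} conjectured an analogue of W\"ustholz's theorem for logarithms taken at a special point. This is the {\em hyperbolic analytic subspace conjecture}.

Their motivation was the study of quadratic relations between CM periods. Gao and Ullmo \cite{GU} then showed that quadratic relations generate all the Hodge relations once an auxiliary CM factor is added. They conjectured that such relations are detected by Shimura subvarieties \cite[Conj.~1.4]{GU}, and treated abelian varieties of generalized anti-Weyl type \cite[Thm.~9.1]{GU}.

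Classical transcendence results on Shimura varieties rest on W\"ustholz's theorem. Examples are the characterization of special points by Cohen \cite{Coh} and Shiga--Wolfart \cite{SW}, and the transcendence of the individual periods of a Siegel tangent space \cite{GUY}. A much stronger tool was announced in December 2026.

\begin{teo}[Period theorem, \cite{OA1,OA2}]\label{ThmPeriod}
Let $A$ be an abelian variety over $\oQ$. The field generated over $\oQ$ by the entries of the de Rham--Betti comparison matrix of $H^1(A)$ has transcendence degree $\dim\MT(A)$.
\end{teo}

We use this statement as a black box and have not checked the preprints. See \cite[Input~3.1]{Xia} for the CM case and \cite[\S4]{Xia} for an account of the general framework. The reader may prefer to regard it as a hypothesis in the three theorems below. It is our only transcendence input. The purpose of this paper is to derive from it what happens on Shimura varieties.

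\subsection{Main results and digest}\label{SubsectionMain}
Let $(G,X)$ be a connected Shimura datum with $G$ adjoint. Let $u\colon X\to S=\Gamma\backslash X$ be the uniformization, for a torsion-free arithmetic group $\Gamma$. The variety $S$ has a canonical model over $\oQ$. We call $x\in X$ {\em algebraic} if $u(x)\in S(\oQ)$. In this case $T_{u(x)}S_{\oQ}$ is a $\oQ$-structure on $T_xX$, the {\em arithmetic structure}.

The compact dual $X^\vee$ is also defined over $\oQ$, and each special point $o$ lies in $X^\vee(\oQ)$. So $T_oX$ has a second $\oQ$-structure, the {\em geometric structure}. A subspace which is rational for both is called {\em bi-$\oQ$}.

The Harish-Chandra embedding at $x$ gives open immersions $X\subseteq T_xX\subseteq X^\vee$. Denote by $\log_xz\in T_xX$ the image of $z\in X$.

\begin{defini}
For $x$ algebraic, $Z(x,z)$ is the smallest Zariski closed subset of $T_xX$ which contains $\log_xz$ and is defined over $\oQ$ for the arithmetic structure. Its linear span is denoted by $V(x,z)$.
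\end{defini}

Thus $Z(x,z)$ records all the algebraic relations between the arithmetic coordinates of $\log_xz$. The space $V(x,z)$ is the smallest arithmetic subspace containing $\log_xz$. The main assertion of \cite[Conj.~1.8]{GUY} is that $V(o,z)$ is bi-$\oQ$ when $o$ is special and $z$ is algebraic.

We say that $(G,X)$ is {\em of abelian type} if it is the adjoint of a subdatum of a Siegel datum. For $z\in X$, let $X_z=\MT(z)(\RR)^+z$ be the smallest special subdomain through $z$, and let $X_z^\vee\subseteq X^\vee$ be its compact dual. We say that {\em $z$ is of abelian type} if $(\MT(z)^{\mathrm{ad}},X_z)$ is. This holds for every special point, and for every point if $(G,X)$ is of abelian type.

\begin{teo}\label{ThmSpecial}
Let $(G,X)$ be arbitrary. Let $o\in X$ be special, with $\bT_o=\MT(o)$, and let $z\in X$ be algebraic and of abelian type. Then $Z(o,z)$ is the Zariski closure of
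\[
\bT_o(\CC)\cdot(X_z^\vee\cap T_oX).
\]
In particular $V(o,z)$ is bi-$\oQ$. So the main assertion of the hyperbolic analytic subspace conjecture holds for all Shimura varieties of abelian type, including $\mathbb A_g$.
\end{teo}

The base point need not be special. For $x\in X$, let $P_x$ be the parabolic subgroup of $\MT(x)_\CC$ which fixes $x\in X^\vee$. It acts linearly on $T_xX$, and it equals $\bT_{o,\CC}$ when $x=o$ is special.

\begin{teo}\label{ThmGeneral}
Let $(G,X)$ be of abelian type, and let $x,z\in X$ be algebraic.
\begin{enumerate}
\item[(i)] The variety $Z(x,z)$ is stable under $P_x$.
\item[(ii)] If $\MT(x)=G$, then $V(x,z)=T_xX'$ for a weakly special subdomain $X'$ which contains $x$ and $z$.
\end{enumerate}
If moreover $G$ is $\QQ$-simple and $z\neq x$ in {\rm(ii)}, then the arithmetic coordinates of $\log_xz$ are $\oQ$-linearly independent.
\end{teo}

Part (ii) is W\"ustholz's statement with algebraic subgroups replaced by weakly special subvarieties. Theorem~\ref{ThmClosure} computes $Z(x,z)$ for every algebraic $x$.

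We do not prove all of \cite[Conj.~1.8]{GUY}. Points $z$ which are not of abelian type, such as Hodge generic points in types $E_6$ and $E_7$, remain open. For them we obtain the conclusion only at a dense set of special base points (Proposition~\ref{PropMost}). We also make no claim about the supplementary assertion of that conjecture, which concerns the case where $\bT_o$ is a maximal torus.

\subsection{Relation with quadratic relations between CM periods}
Let $A$ be a principally polarized CM abelian variety of dimension $g$, given by a point $o$ of the Siegel space $\fH_g$. Let $\theta_1,\dots,\theta_g$ be its holomorphic periods, and let $\bo\in\fH_{gr}$ be the point which gives $A^r$.

\begin{teo}\label{ThmQuadratic}
Conjecture~1.4 of \cite{GU} holds. That is, the following are equivalent:
\begin{enumerate}
\item[(i)] $\theta_s\theta_t\simeq\theta_{s'}\theta_{t'}$ for some $\{s,t\}\neq\{s',t'\}$;
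\item[(ii)] for some $r$, there is a Shimura subvariety of $\mathbb A_{gr}$ through $[\bo]$ whose tangent space at $\bo$ is not a direct sum of root spaces of $T_o\fH_g$.
\end{enumerate}
In {\rm(ii)} one can take a subvariety of type $A_1$ and $r=16[E^c:\QQ]$, where $E^c$ is the Galois closure of the CM algebra of $A$.
\end{teo}

Condition (ii) is made precise in \S\ref{SubsectionRoots}. The equivalence of (ii) with the existence of a quadratic {\em Hodge} relation (Proposition~\ref{PropSubvariety}) does not use Theorem~\ref{ThmPeriod}.

\subsection{Organization of the paper}
In \S\ref{SectionPeriods} we restate the period theorem in terms of generic points of Mumford--Tate groups. In \S\ref{SectionLog} we identify the arithmetic structure with a de Rham structure. Theorem~\ref{ThmSpecial} is proved in \S\ref{SectionSpecial} and Theorem~\ref{ThmGeneral} in \S\ref{SectionGeneral}. The Siegel case is written out in \S\ref{SectionExample}. In \S\ref{SectionSubvariety} we construct the Shimura subvarieties needed for Theorem~\ref{ThmQuadratic}.

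\section{General discussion on periods}\label{SectionPeriods}

\subsection{De Rham structures}
Let $\cA$ be the Tannakian category of rational Hodge structures generated by the $H_1(A,\QQ)$, for $A$ an abelian variety over $\oQ$. We use three standard facts.

\begin{enumerate}
\item[(a)] Each $W\in\cA$ has a de Rham $\oQ$-structure $W_{\dR}\subseteq W_\CC$, for which the Hodge filtration is rational. It is compatible with tensor operations and with all morphisms of Hodge structures. This follows from Deligne's theorem on absolute Hodge cycles \cite[I.2.11 and II.6]{DMOS}.
\item[(b)] Every polarizable Hodge structure with commutative Mumford--Tate group lies in the subcategory generated by some CM abelian variety \cite[\S4]{Mil94}.
\item[(c)] If $W\in\cA$, then so is the Hodge structure $\overline W$ obtained by exchanging $W^{p,q}$ and $W^{q,p}$. Indeed $\overline{H_1(A,\QQ)}$ is the homology of the complex conjugate of $A$.
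\end{enumerate}

\subsection{Period points}
Let $W\in\cA$, and let $\langle W\rangle$ be the Tannakian category it generates. Since $\oQ$ is algebraically closed, the fibre functors $W'\mapsto W'_{\oQ}$ and $W'\mapsto W'_{\dR}$ on $\langle W\rangle$ are isomorphic. Hence there exists $p\in\MT(W)(\CC)$ such that
\[
W'_{\dR}=p\cdot W'_{\oQ}\qquad\text{for all }W'\in\langle W\rangle.
\]
We call $p$ a {\em period point} of $W$. It is unique up to right multiplication by $\MT(W)(\oQ)$, and its image in $\MT(W')$ is a period point of $W'$.

Let $K\subseteq\CC$ be a field containing $\oQ$. A complex point of an irreducible $\oQ$-variety is {\em generic over $K$} if it lies on no proper closed subvariety defined over $K$. We omit $K$ when $K=\oQ$.

\begin{lem}\label{LemGeneric}
For each $W\in\cA$, the period points of $W$ are generic in $\MT(W)$.
\end{lem}
\begin{proof}
For $W=H_1(A,\QQ)$, the entries of $p$ generate the period field of $A$ over $\oQ$. As $\MT(A)$ is connected, the lemma is then Theorem~\ref{ThmPeriod}. In general $W\in\langle H_1(A,\QQ)\rangle$ for some $A$, and $\MT(A)\to\MT(W)$ is surjective.
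\end{proof}

\section{The logarithm and the arithmetic structure}\label{SectionLog}

\subsection{The logarithm}
Let $\fg=\Lie G$. Each $x\in X$ defines a Hodge structure $\fg_x$ on $\fg$, with Mumford--Tate group $\MT(x)$. Write
\[
\fg_\CC=\fm_x^+\oplus\fk_x\oplus\fm_x^-
\]
for its decomposition into types $(-1,1)$, $(0,0)$ and $(1,-1)$. Set $\fp_x=F^0\fg_x=\fk_x\oplus\fm_x^-$. We view $X^\vee$ as the conjugacy class of the parabolic subalgebra $\fp_x$. Then $T_xX=\fg_\CC/\fp_x\cong\fm_x^+$.

Let $\fp_1,\fp_2,\fp_3$ be parabolic subalgebras such that $\fp_2$ is opposite to both $\fp_1$ and $\fp_3$. There is a unique $n$ in the nilradical of $\fp_2$ with $\exp(n)\fp_1=\fp_3$. Set
\[
\ell(\fp_1,\fp_2,\fp_3):=n\bmod\fp_1\ \in\ \fg_\CC/\fp_1.
\]
This construction is algebraic and defined over $\oQ$, and
\begin{equation}\label{EqEquivariance}
\ell(\gamma\fp_1,\gamma\fp_2,\gamma\fp_3)=\gamma\,\ell(\fp_1,\fp_2,\fp_3)\qquad\text{for all }\gamma\in G(\CC).
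\end{equation}
The nilradical of $\overline\fp_x$ is $\fm_x^+$. So Harish-Chandra's theorem \cite[VIII.7]{Hel} says that $\overline\fp_x$ is opposite to $\fp_z$ for all $z\in X$, and that
\begin{equation}\label{EqLog}
\log_xz=\ell(\fp_x,\overline\fp_x,\fp_z).
\end{equation}

\subsection{Comparison with the de Rham structure}
By the theory of canonical models \cite{Del,Bor,Mil83}, special points are algebraic, and the maps induced by morphisms of Shimura data are defined over $\oQ$. Neither algebraicity nor the arithmetic structure depends on $\Gamma$.

We use the following remark twice. Suppose that an injective linear map $W\to W'$ is rational for $\oQ$-structures on $W$ and $W'$. Then the structure on $W$ is the inverse image of the one on $W'$.

\begin{prop}\label{PropTangent}
Assume either that $(G,X)$ is of abelian type and $x$ is algebraic, or that $x$ is special. Then $\fg_x\in\cA$, and the arithmetic structure on $T_xX=\fg_\CC/\fp_x$ is the image of $(\fg_x)_{\dR}$.
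\end{prop}

For special points of $\mathbb A_g$ this is the computation of \cite{GUY}. For other special points we use the subgroups of type $A_1$ which appear in the construction of canonical models \cite{Bor,Mil83}.

\begin{proof}
Assume first that $(G,X)$ is the adjoint of $(G_1,X)\subseteq(\GSp(V),\fH_g)$. After shrinking $\Gamma$, the variety $S$ carries an abelian scheme defined over $\oQ$, whose fibre $A$ at $u(x)$ satisfies $H_1(A,\QQ)=V$. So $\fg_x=\Lie G_1^{\mathrm{der}}\subseteq\End(V)$ lies in $\cA$. The injection
\[
T_xX=\fg_\CC/\fp_x\longrightarrow\End(V_\CC)/F^0=\Hom(F^0V_\CC,V_\CC/F^0V_\CC)
\]
is rational for the de Rham structures. Up to sign, it is also the Kodaira--Spencer map. Since the Gauss--Manin connection is defined over $\oQ$, it is also rational for the arithmetic structure on the source. Hence the two structures on $T_xX$ coincide.

Now let $(G,X)$ be arbitrary, with $\dim X>0$, and let $x=o$ be special. Then $\fg_o\in\cA$ by (b). Choose a maximal $\QQ$-torus $\bT\supseteq\bT_o$ of $G$. The group $\bT(\RR)$ fixes $o$ and is therefore compact. So complex conjugation acts by $-1$ on $X^*(\bT)$, and the splitting field $L$ of $\bT$ is a CM field. Let $F$ be its maximal totally real subfield, and set
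\[
G'=\Res_{F/\QQ}G_F,\qquad X'=X^{[F:\QQ]}.
\]
The diagonal is an embedding of Shimura data $(G,X)\subseteq(G',X')$. Its differential at $o$ is rational for the arithmetic structures and for the de Rham structures. So it suffices to compare the two structures on $T_oX'$.

For each root $\alpha$ of $\bT$, the pair $\{\pm\alpha\}$ is stable under $\Gal(L/F)$. Hence the subgroup $G_\alpha$ generated by $\bT$ and the root groups of $\pm\alpha$ is defined over $F$. The groups $H_\alpha=\Res_{F/\QQ}G_\alpha$ contain $\bT_o$, and their Lie algebras span $\Lie G'$. So, with $X_\alpha=H_\alpha(\RR)^+o$, the spaces $T_oX_\alpha$ span $T_oX'$.

If $X_\alpha$ is not a point, then $(H_\alpha,X_\alpha)$ is a Shimura subdatum of type $A_1$. Its adjoint is of abelian type by \cite[2.3.10]{Del}. By the first case, the two structures agree on $T_oX_\alpha$. Thus the two $\oQ$-structures on $T_oX'$ contain a common $\CC$-basis, and they are equal.
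\end{proof}

\section{Algebraic relations at a special base point}\label{SectionSpecial}

Let $o\in X$ be special, and let $t\in\bT_o(\CC)$ be a period point of $\fg_o$. The Hodge decomposition of $\fg_o$ is defined over $\oQ$, and the geometric structure on $T_oX=\fm_o^+$ is $\fm_o^+\cap\fg_{\oQ}$. For this structure, the action of $\bT_o$ and the open immersion $T_oX\subseteq X^\vee$ are defined over $\oQ$. Proposition~\ref{PropTangent} gives
\begin{equation}\label{EqTwoStructures}
\text{arithmetic structure}=t\cdot(\text{geometric structure}).
\end{equation}
For $z\in X$, let $\oQ(z)$ be the field of definition of the point $z\in X^\vee$. It is generated by the geometric coordinates of $\log_oz$.

\begin{lem}\label{LemTorus}
Assume that $t$ is generic over $\oQ(z)$. Let $Y$ be the $\oQ$-Zariski closure of $y=\log_oz$ for the geometric structure. Then $Z(o,z)$ is the Zariski closure of $\bT_o(\CC)\cdot Y$, and $V(o,z)$ is bi-$\oQ$.
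\end{lem}
\begin{proof}
Let $C$ be the Zariski closure of $\bT_o(\CC)\cdot Y$. By assumption $(t,y)$ is generic in $\bT_o\times Y$. So $C$ is the $\oQ$-Zariski closure of $t^{-1}y$ for the geometric structure. By \eqref{EqTwoStructures} we get $Z(o,z)=tC=C$. This variety is defined over $\oQ$ for both structures, and hence so is its linear span.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmSpecial}}
It is a known consequence of the period conjecture that $z$ is generic in $X_z^\vee$; compare \cite[Ch.~23]{And}. We need this jointly with $t$.

Let $H=\MT(z)$, and let $\fh_z$ be the Hodge structure defined by $z$ on $\Lie H^{\mathrm{ad}}$. The map to $S$ from the Shimura variety attached to $X_z$ has finite fibres and is defined over $\oQ$. So $z$ is an algebraic point of $X_z$, and $\fh_z\in\cA$ by Proposition~\ref{PropTangent}.

The group $M=\MT(\fg_o\oplus\fh_z)\subseteq\bT_o\times H^{\mathrm{ad}}$ surjects onto both factors. Its derived group is therefore $1\times H^{\mathrm{ad}}$, and so $M=\bT_o\times H^{\mathrm{ad}}$. Let $(t,h)$ be a period point of $\fg_o\oplus\fh_z$. It is generic in $M$ by Lemma~\ref{LemGeneric}.

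The Hodge cocharacter of $z$ is $H(\CC)$-conjugate to a cocharacter defined over $\oQ$. Hence $X_z^\vee$ is a $\oQ$-subvariety of $X^\vee$, isomorphic over $\oQ$ to the conjugacy class of $F^0\fh_z$. The subspace $F^0\fh_z$ is rational for the de Rham structure, so
\[
z_0:=h^{-1}z\in X_z^\vee(\oQ).
\]
Since $H^{\mathrm{ad}}$ acts transitively on $X_z^\vee$, the point $(t,z)=(t,hz_0)$ is generic in $\bT_o\times X_z^\vee$. So Lemma~\ref{LemTorus} applies with $Y=X_z^\vee\cap T_oX$, and the theorem follows. \qed

\subsection{Points which are not of abelian type}
The next statement uses only the CM case of Theorem~\ref{ThmPeriod}.

\begin{prop}\label{PropMost}
Let $(G,X)$ and $z\in X$ be arbitrary. There is a number field $E_z$ with the following property. Let $o$ be a special point such that $\bT_o$ is anisotropic over $\QQ_l$ for some prime $l$ which splits completely in $E_z$. Then $V(o,z)$ is bi-$\oQ$.
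\end{prop}

Such points $o$ are dense in $X$, by weak approximation on the variety of maximal tori.

\begin{proof}
For a CM abelian variety $A$, let $K_A$ be its period field over $\oQ$, and let $d(A)=\trdeg_{K_A}K_A(z)$. Choose $A_0$ with $d(A_0)$ minimal. Set $K=K_{A_0}$, and let $E_z$ be the splitting field of $\MT(A_0)$.

Over $\QQ_l$, the torus $\bT_o$ is anisotropic and $\MT(A_0)$ is split. So
\[
\MT\bigl(\fg_o\oplus H_1(A_0,\QQ)\bigr)=\bT_o\times\MT(A_0),
\]
and $t$ is generic over $K$ by Lemma~\ref{LemGeneric}. By (b), we have $K(t)\subseteq K_A$ for some CM abelian variety $A$. Hence
\[
d(A_0)\ge\trdeg_{K(t)}K(t,z)\ge d(A)\ge d(A_0).
\]
Therefore $\trdeg_{K(z)}K(t,z)=\trdeg_KK(t)=\dim\bT_o$. So $t$ is generic over $\oQ(z)$, and Lemma~\ref{LemTorus} applies.
\end{proof}

\section{Algebraic relations at an arbitrary base point}\label{SectionGeneral}

In this section $(G,X)$ is of abelian type and $x,z\in X$ are algebraic.

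\subsection{Computation of $Z(x,z)$}
By \eqref{EqLog}, the logarithm depends on $\overline\fp_x$ as well as on $\fp_x$. So three Hodge structures are involved. Set
\[
M:=\MT(\fg_x\oplus\overline{\fg_x}\oplus\fg_z)\subseteq G^3.
\]
Define a rational map $\Lambda\colon M_\CC\dashrightarrow T_xX$ by
\[
\Lambda(m_1,m_2,m_3)=\ell\bigl(\fp_x,\ m_1^{-1}m_2\,\overline\fp_x,\ m_1^{-1}m_3\,\fp_z\bigr).
\]
It is regular at the identity, where its value is $\log_xz$.

\begin{teo}\label{ThmClosure}
The variety $Z(x,z)$ is the Zariski closure of the image of $\Lambda$.
\end{teo}
\begin{proof}
The three Hodge structures lie in $\cA$, by Proposition~\ref{PropTangent} and (c). Let $p=(p_1,p_2,p_3)\in M(\CC)$ be a period point of their sum. Hodge filtrations are rational for the de Rham structures, so the parabolic subalgebras
\[
\fq_1=p_1^{-1}\fp_x,\qquad\fq_2=p_2^{-1}\overline\fp_x,\qquad\fq_3=p_3^{-1}\fp_z
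\]
are defined over $\oQ$. Hence the rational map
\[
\lambda\colon M_\CC\dashrightarrow\fg_\CC/\fq_1,\qquad
\lambda(m)=\ell\bigl(\fq_1,\ m_1^{-1}m_2\,\fq_2,\ m_1^{-1}m_3\,\fq_3\bigr)
\]
is defined over $\oQ$. By \eqref{EqEquivariance} we have
\begin{equation}\label{EqLambda}
\Lambda(m)=p_1\,\lambda(mp).
\end{equation}
In particular $\lambda$ is regular at $p$, and $\log_xz=p_1\lambda(p)$.

By Lemma~\ref{LemGeneric}, the $\oQ$-Zariski closure of $\lambda(p)$ is the closure $C$ of the image of $\lambda$. By Proposition~\ref{PropTangent}, the isomorphism $p_1\colon\fg_\CC/\fq_1\to T_xX$ carries the natural $\oQ$-structure to the arithmetic one. So $Z(x,z)=p_1C$, and we conclude by \eqref{EqLambda}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmGeneral}}
We start with (i). Let $P\subseteq M_\CC$ be the parabolic subgroup with Lie algebra $F^0\Lie M$. The first projection $M\to\MT(x)$ is surjective, and so it maps $P$ onto $P_x$. The three components of any $q\in P$ fix $\fp_x$, $\overline\fp_x$ and $\fp_z$ respectively. So \eqref{EqEquivariance} gives
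\[
\Lambda(mq)=q_1^{-1}\Lambda(m).
\]
Now (i) follows from Theorem~\ref{ThmClosure}.

We turn to (ii). Write $(G,X)=\prod_j(G^{(j)},X^{(j)})$ with each $G^{(j)}$ simple over $\QQ$. Let $J=\{j:z^{(j)}\neq x^{(j)}\}$, and set
\[
X'=\prod_{j\in J}X^{(j)}\times\prod_{j\notin J}\{x^{(j)}\}.
\]
This is a weakly special subdomain containing $x$ and $z$. The subspace $T_xX'$ is arithmetic and contains $\log_xz$. So $V(x,z)\subseteq T_xX'$.

For the converse, decompose $G_{\oQ}=\prod_iG_i$ into simple factors. Accordingly $X^\vee=\prod_iX_i^\vee$ and $T_xX=\bigoplus_iW_i$. Since $\MT(x)=G$, the non-zero $W_i$ are irreducible and pairwise non-isomorphic representations of $P_x$. By (i), $V(x,z)$ is the sum of some of them.

Suppose that $W_i\neq0$ does not occur in $V(x,z)$, and let $G^{(j)}$ be the factor containing $G_i$. We must show that $j\notin J$. Let $a,b\colon M_{\oQ}\to G_i$ be the homomorphisms induced by the first and third projections.

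By Theorem~\ref{ThmClosure}, the $i$-th component of $\Lambda$ vanishes. This means that
\[
a(m)\,x_i=b(m)\,z_i\quad\text{in }X_i^\vee
\]
on a dense open subset of $M(\CC)$, and hence on all of $M(\CC)$. Applying this to $mm'$ and to $m'$, we get
\[
a(m)\,a(m')x_i=b(m)\,b(m')z_i=b(m)\,a(m')x_i.
\]
Since $a$ is surjective, $a(m)$ and $b(m)$ act in the same way on $X_i^\vee$. The simple adjoint group $G_i$ acts faithfully on $X_i^\vee$, so $a=b$.

The first and third projections $M\to G^{(j)}$ are defined over $\QQ$, and $\Gal(\oQ/\QQ)$ permutes the simple factors of $G^{(j)}_{\oQ}$ transitively. So these two projections are equal. Composing them with the Hodge homomorphism $\mathbb S\to M_\RR$ gives $x^{(j)}=z^{(j)}$, as required.

If $G$ is $\QQ$-simple and $z\neq x$, then $X'=X$. This gives the last assertion. \qed

\section{Example of the Siegel space}\label{SectionExample}

Let $X=\fH_g$, and identify $T_\tau\fH_g$ with the space of symmetric matrices. The unipotent group $\exp(\fm_\tau^+)$ acts by translations in the coordinate $w(\tau')=-(\tau'-\bar\tau)^{-1}$. Therefore
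\begin{equation}\label{EqSiegel}
\log_\tau\tau'=(\mathrm dw_\tau)^{-1}\bigl(w(\tau')-w(\tau)\bigr)=(\tau-\bar\tau)(\tau'-\bar\tau)^{-1}(\tau'-\tau).
\end{equation}
Assume that $\tau$ and $\tau'$ give abelian varieties defined over $\oQ$. Let $f_1,\dots,f_d$, with $d=g(g+1)/2$, be modular functions over $\oQ$ which form local coordinates at $\tau$. The arithmetic coordinates of $\log_\tau\tau'$ are the numbers
\[
\xi_i=(\mathrm df_i)_\tau(\log_\tau\tau').
\]

\begin{cor}
Assume that $\tau$ is Hodge generic, and let $k$ be the rank of $\tau'-\tau$. Then
\[
\trdeg_{\oQ}\oQ(\xi_1,\dots,\xi_d)=kg-k(k-1)/2.
\]
In particular the $\xi_i$ are algebraically independent if $\det(\tau'-\tau)\neq0$, even when the two abelian varieties are isogenous.
\end{cor}
\begin{proof}
By \eqref{EqSiegel}, the matrix $\log_\tau\tau'$ has rank $k$. Its $P_\tau$-orbit consists of all symmetric matrices of rank $k$. By Theorem~\ref{ThmGeneral}.(i), $Z(\tau,\tau')$ contains the variety of symmetric matrices of rank at most $k$. This variety is defined over $\oQ$ for the arithmetic structure, by the Kodaira--Spencer isomorphism $T_\tau\fH_g\cong\Sym^2\Lie A_\tau$. So it equals $Z(\tau,\tau')$. Its dimension is $kg-k(k-1)/2$.
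\end{proof}

\section{Shimura subvarieties from quadratic relations}\label{SectionSubvariety}

\subsection{Setup for root spaces}\label{SubsectionRoots}
Let $A$ be as in Theorem~\ref{ThmQuadratic}, let $V=H_1(A,\QQ)$, and let $\psi$ be the polarization. In this section $\bT_o=\MT(A)\subseteq\GSp(V,\psi)$, with Hodge cocharacter $\mu$. We write $\nu$ for the similitude character.

Fix a maximal $\QQ$-torus $\bT\supseteq\bT_o$ of $\GSp(V,\psi)$. Its commutant in $\End(V)$ is a CM algebra $E$ of degree $2g$. Let $\Phi\subseteq\Hom(E,\CC)$ be the CM type. We view each $s\in\Hom(E,\CC)$ as a character of $\bT$, so that $s+\bar s=\nu$. Denote by $\chi_s$ its restriction to $\bT_o$. Then $\langle\chi_s,\mu\rangle$ is $1$ if $s\in\Phi$ and $0$ otherwise.

Let $p$ be a period point of $V$. For $s\in\Phi$, an eigenform $\omega_s$ defined over $\oQ$ takes algebraic values on $V_{\dR}=pV_{\oQ}$. Hence its period satisfies
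\begin{equation}\label{EqTheta}
\theta_s\simeq\chi_s(p)^{-1}.
\end{equation}

The torus $\bT$ acts diagonally on $V^r$ and fixes $\bo$. Its weights on
\[
T_\bo\fH_{gr}=\Sym^2(V^{-1,0}\otimes\CC^r)\otimes\nu^{-1}
\]
are the roots $s+t-\nu$ with $s,t\in\Phi$. So $T_\bo\fH_{gr}$ is a direct sum of copies of the root spaces of $T_o\fH_g$. We say that a subspace is {\em a direct sum of root spaces} if it is a direct sum of such copies, or equivalently if it is $\bT$-stable.

\begin{prop}\label{PropSubvariety}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\chi_s+\chi_t=\chi_{s'}+\chi_{t'}$ for some $s,t,s',t'\in\Phi$ with $\{s,t\}\neq\{s',t'\}$;
\item[(ii)] for some $r$, there is a special subdomain $X'\subseteq\fH_{gr}$ through $\bo$ such that $T_\bo X'$ is not $\bT$-stable.
\end{enumerate}
In {\rm(ii)} one can take $X'$ of type $A_1$ and $r=16[E^c:\QQ]$.
\end{prop}

The implication (ii)$\Rightarrow$(i) is immediate. Indeed $T_\bo X'$ is always $\bT_o$-stable, and if (i) fails then $\bT$ and $\bT_o$ have the same weight spaces on $T_\bo\fH_{gr}$.

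For the converse we follow the idea of \cite[\S9]{GU} of looking for an $\mathfrak{sl}_2$ which mixes several root spaces. We realize it over $\QQ$ as a unitary group acting diagonally on two Hermitian planes.

\subsection{Construction of two similar Hermitian planes}
Let $L=E^c\subseteq\CC$, and let $F$ be its maximal totally real subfield. Fix $\delta\in L^\times$ with $\bar\delta=-\delta$. For each $s\in\Hom(E,\CC)$, choose an $s$-eigenvector $v_s\in V_L$, and set
\[
c_s=\delta\,\psi(v_s,\bar v_s)\in F^\times.
\]
For $\sigma\in\Gal(L/\QQ)$, the vector $\sigma v_s$ is a $\sigma s$-eigenvector. By Riemann's relations, $i\psi(v,\bar v)$ is definite on $V^{-1,0}$ and on $V^{0,-1}$, with opposite signs. So $\sigma(c_s)$ and $\sigma(c_{s'})$ have the same sign exactly when $\sigma s$ and $\sigma s'$ are both in $\Phi$ or both in $\overline\Phi$. In other words
\begin{equation}\label{EqSign}
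\sigma(c_s/c_{s'})>0\iff\langle\sigma(\chi_s-\chi_{s'}),\mu\rangle=0.
\end{equation}

Assume (i). Set $(s_1,s_2,s_3,s_4)=(s,\bar t,s',\bar t')$ and $c_k=c_{s_k}$. Then
\begin{equation}\label{EqAlpha}
\alpha:=\chi_{s_1}-\chi_{s_2}=\chi_{s_3}-\chi_{s_4},\qquad\langle\alpha,\mu\rangle=1.
\end{equation}
By \eqref{EqSign}, the element $a_4:=c_2c_3/(c_1c_4)$ of $F$ is totally positive. Put $a_1=a_2=a_3=1$. The form
\[
(x,y)\longmapsto\sum_{k=1}^4\Tr_{L/\QQ}(a_kx_k\bar y_k)
\]
on $L^4$ is symmetric and positive definite. Diagonalize it over $\QQ$ and, as in Zarhin's trick, write each coefficient as a sum of four rational squares. This embeds it isometrically in the standard form on $\QQ^r$, with $r=16[L:\QQ]$. Tensoring with $V$ gives a $\bT$-equivariant embedding $V_L^4\subseteq V^r$.

Let $e_k$ be the vector $v_{s_k}$ in the $k$-th copy of $V_L$, and set
\[
U=Le_1\oplus Le_2,\qquad U'=Le_3\oplus Le_4.
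\]
These are $\QQ$-subspaces of $V^r$. The polarization of $A^r$ restricts to $U\oplus U'$ as
\begin{equation}\label{EqForm}
\Bigl(\sum x_ke_k,\sum y_ke_k\Bigr)\longmapsto\Tr_{L/\QQ}\Bigl(\delta^{-1}\sum_{k=1}^4a_kc_k\,x_k\bar y_k\Bigr).
\end{equation}
So $U$ and $U'$ are orthogonal and non-degenerate. By the choice of $a_4$, their Hermitian forms are
\[
\mathrm{diag}(c_1,c_2)\qquad\text{and}\qquad(c_3/c_1)\,\mathrm{diag}(c_1,c_2).
\]

\subsection{The Shimura subvariety and its tangent space}
\begin{proof}[Proof of Proposition~\ref{PropSubvariety}]
It remains to prove (i)$\Rightarrow$(ii). Set
\[
H=\Res_{F/\QQ}\mathrm{SU}\bigl(\mathrm{diag}(c_1,c_2)\bigr).
\]
Let $H$ act by the same matrices on $U$ and on $U'$, and trivially on $(U\oplus U')^\perp$. By \eqref{EqForm}, this makes $H$ a $\QQ$-subgroup of $\mathrm{Sp}(V^r)$.

The torus $\bT$ acts on $Le_k$ through the homomorphism $s_k\colon\bT\to\Res_{L/\QQ}\mathbb G_{\mathrm m}$. So it acts by unitary similitudes on $U$ and $U'$, and it preserves $(U\oplus U')^\perp$. By \eqref{EqAlpha} and its Galois conjugates, $s_1/s_2=s_3/s_4$ on $\bT_o$. Hence the matrices of an element of $\bT_o$ on $U$ and on $U'$ differ by a scalar, and $\bT_o$ normalizes $H$.

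Thus $G'=\bT_o\cdot H$ is a connected reductive $\QQ$-subgroup of $\GSp(V^r)$, with derived group $H$, through which $\bo$ factors. Its Lie algebra is a Hodge substructure of $\Lie\GSp(V^r)$, and the Cartan involution at $\bo$ restricts to a Cartan involution of $H_\RR$. Moreover $H^{\mathrm{ad}}$ is $\QQ$-simple, and $\mu$ acts non-trivially on $\Lie H$ by \eqref{EqAlpha}. So $X'=G'(\RR)^+\bo$ is a special subdomain of type $A_1$, with
\[
T_\bo X'=(\Lie H)_\CC^{-1,1}.
\]

We have $(\Lie H)_\CC=\bigoplus_{F\hookrightarrow\RR}\mathfrak{sl}_2(\CC)$. In the summand given by the inclusion $F\subseteq\RR$, let $n$ be the root vector which sends $e_2$ to $e_1$ in $U\otimes_L\CC$. Write $n=n_U+n_{U'}$, where $n_U$ acts only on $U_\CC$ and $n_{U'}$ acts only on $U'_\CC$. These are non-zero $\bT$-eigenvectors, of weights
\[
s_1-s_2=s+t-\nu\qquad\text{and}\qquad s_3-s_4=s'+t'-\nu.
\]
Both have Hodge type $(-1,1)$, so $n\in T_\bo X'$.

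The two weights are distinct because $\{s,t\}\neq\{s',t'\}$. If $T_\bo X'$ were $\bT$-stable, it would therefore contain $n_U$. But no non-zero element of $(\Lie H)_\CC$ acts by zero on $U'_\CC$. So $T_\bo X'$ is not $\bT$-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmQuadratic}]
By \eqref{EqTheta}, we have $\theta_s\theta_t\simeq\theta_{s'}\theta_{t'}$ if and only if the character $\chi_s+\chi_t-\chi_{s'}-\chi_{t'}$ takes an algebraic value at $p$. Since $p$ is generic in $\bT_o$ by Lemma~\ref{LemGeneric}, this happens if and only if the character is trivial. The theorem now follows from Proposition~\ref{PropSubvariety}.
\end{proof}

\end{document}
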